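\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{defn}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newtheorem{question}[theo]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\F}{{\bf F}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\val}{{\rm val}}
\newcommand{\OO}{{\rm O}}

\begin{document}

\title{Odd unimodular lattices, isometries and Salem numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Which polynomials are characteristic polynomials of isometries of odd unimodular lattices? We answer this question for all polynomials and all signatures; the local-global obstruction is a finite list of congruences modulo $8$. As an application, we show that every Salem number is an eigenvalue of an element of $\OO(n,1;\Z)$ for some $n$, and that the least such $n$ can exceed the degree by an arbitrarily large amount.
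\end{abstract}

\section{Introduction}

Let $I_{r,s}$ be the lattice $\Z^{r+s}$ with the form $x_1^2+\dots+x_r^2-x_{r+1}^2-\dots-x_{r+s}^2$, and let $\OO(r,s;\Z)$ be its orthogonal group. If $r,s\geqslant 1$, every odd unimodular lattice of signature $(r,s)$ is isomorphic to $I_{r,s}$.

Gross and McMullen \cite{GM} asked for the characteristic polynomials of the isometries of {\it even} unimodular lattices. Their question was settled by Bayer-Fluckiger and Taelman \cite{BT} for irreducible polynomials, and by Bayer-Fluckiger \cite{B2}, \cite{B3}, \cite{B4} and Takada \cite{T1}, \cite{T2} for reducible ones. Even unimodular lattices exist only when $r\equiv s \pmod 8$. This paper treats the {\it odd} ones, which exist in every signature and for which we know of no earlier criterion. We begin with the simplest case.

\medskip\noindent
{\bf Theorem 1.} {\it Let $F\in\Z[x]$ be monic, irreducible and reciprocal, of degree $r+s\geqslant 2$, with $m$ roots outside the unit circle. Then $F$ is the characteristic polynomial of an isometry of an odd unimodular lattice of signature $(r,s)$ if and only if the following conditions hold.

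\smallskip
{\rm (a)} $r,s\geqslant m$ and $r\equiv s\equiv m\pmod 2$.

{\rm (b)} $|F(1)|$ and $|F(-1)|$ are both squares, or both twice a square.

{\rm (c)} If $r-s\equiv 4\pmod 8$, then $F$ has a reciprocal irreducible factor over $\Q_2$ whose reduction modulo $2$ is a power of $x+1$.

{\rm (d)} If $r\equiv s\pmod 8$, then $(x+1)^4$ divides $F$ modulo $2$, or $F$ has a root in $\Q_2$.}

\medskip
This is a special case of the main result, Theorem \ref{main}, in which $F$ is arbitrary and the signatures of all real primary subspaces are prescribed. The irreducible factors of $F$ over $\Q$ and over the fields $\F_p$ are organized into a graph. Each connected component imposes one explicit congruence modulo $8$, except the component of the factor $x+1$ over $\F_2$, which imposes none. By Freedman \cite{Fr}, this also determines the characteristic polynomials on $H^2$ of the orientation preserving homeomorphisms of closed simply connected $4$-manifolds with odd indefinite intersection form.

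\medskip
A {\it Salem number} is a real algebraic integer $\lambda>1$ that is conjugate to $\lambda^{-1}$ and whose other conjugates lie on the unit circle; we allow degree $2$. The spectral radius of an element of $\OO(n,1;\Z)$ is $1$ or a Salem number. We prove the converse.

\medskip\noindent
{\bf Theorem 2.} {\it Every Salem number $\lambda$ is an eigenvalue of an element of $\OO(n,1;\Z)$ for all sufficiently large $n$.}

\medskip
Let $n(\lambda)$ be the least such $n$.

\medskip\noindent
{\bf Proposition 1.} {\it If $\deg\lambda\not\equiv 6\pmod 8$, then $n(\lambda)\leqslant\deg\lambda+3$. On the Salem numbers with $\deg\lambda\equiv 6\pmod 8$, the difference $n(\lambda)-\deg\lambda$ is unbounded.}

\medskip
Emery, Ratcliffe and Tschantz \cite{ERT} showed that $\log\lambda$ is a translation length in some arithmetic group of isometries of hyperbolic space, which is constructed from $\lambda$. Theorem 2 shows that one sequence of groups, fixed in advance, is enough.

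\medskip\noindent
{\bf Corollary 1.} {\it The translation lengths of the loxodromic elements of the groups $\OO(n,1;\Z)$, $n\geqslant 2$, are exactly the logarithms of the Salem numbers. In particular, the Salem numbers are bounded away from $1$ if and only if these lengths are bounded away from $0$.}

\medskip
We use the local-global method of \cite{BT} and \cite{B2}, and our graph refines the relation between irreducible factors introduced in \cite{B2}, \cite{B3} and \cite{T1}. The additional steps are the treatment of odd lattices at the prime $2$, a closed formula for the obstruction by means of Gauss sums, and an equidistribution argument for Theorem 2.

After some background in \S\ref{prelim}, the criterion is stated in \S\ref{criterion} and proved in \S\ref{local}--\S\ref{parity}. Theorem 1 is deduced in \S\ref{irreducible}, and the results on Salem numbers in \S\ref{salem}.

\section{Quadratic spaces and Gauss sums}\label{prelim}

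A {\it quadratic space} $(W,b)$ is a finite dimensional vector space with a non-degenerate symmetric bilinear form. Determinants are taken modulo squares, and the zero space has determinant $1$. The {\it index} of a real space of signature $(r,s)$ is $r-s$.

Over $\Q$ or $\Q_p$, lattices have full rank, and $M^\sharp$ is the dual of $M$. The lattice $M$ is {\it integral} if $M\subset M^\sharp$, {\it unimodular} if $M=M^\sharp$, and {\it even} if all the $b(x,x)$ lie in $2\Z$, respectively $2\Z_p$. An even unimodular $\Z$-lattice has index $\equiv 0\pmod 8$.

If $g$ is monic with $g(0)\neq0$, set $g^*(x)=g(0)^{-1}x^{\deg g}g(x^{-1})$, and call $g$ {\it symmetric} if $g=g^*$. A symmetric irreducible polynomial is $x\pm1$, or is reciprocal of even degree.

\begin{lemma}\label{basic}
Let $t$ be an isometry of a quadratic space $W$ in characteristic $0$, with characteristic polynomial $P$.

{\rm (i)} $P$ is symmetric, and the primary subspaces of two irreducible factors $g,g'$ are orthogonal unless $g'=g^*$. In particular, the sum of the primary subspaces of the non-symmetric factors is hyperbolic.

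{\rm (ii)} If $P(1)P(-1)\neq0$, then $\det W=P(1)P(-1)$.

{\rm (iii)} If $P(1)\neq0$ and $\theta=(1-t)^{-1}$, then $b(x,x)=2b(x,\theta x)$ for all $x$.
\end{lemma}

\noindent{\bf Proof.} For (i) see \cite{Mi}, \S3, and for (ii) see \cite{B1}, Proposition 5.1. The adjoint of $\theta$ is $1-\theta$, and this gives (iii). \qed

\medskip
Let $W$ be a quadratic space over $\Q_p$, and let $M\subset W$ be an even lattice. View $\Q_p/\Z_p$ as a subgroup of $\Q/\Z$, and define $\gamma(W)\in\Z/8\Z$ by
$$|M^\sharp/M|^{-1/2}\sum_{x\in M^\sharp/M}e^{2\pi i\,b(x,x)/2}=e^{2\pi i\,\gamma(W)/8}.$$
This is the Weil index of $W$, and it does not depend on $M$. The following properties are classical; see \cite{W}, \cite{MH}, Appendix 4, and \cite{CS}, Chapter 15.

\medskip
(G1) $\gamma$ is additive, and vanishes on spaces containing an even unimodular lattice, in particular on hyperbolic spaces.

(G2) Two non-isomorphic spaces over $\Q_p$ with the same dimension and determinant have values of $\gamma$ that differ by $4$.

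(G3) (Milgram's formula.) If $V$ is a quadratic space over $\Q$, then $\sum_p\gamma(V\otimes\Q_p)$ is congruent modulo $8$ to the index of $V\otimes\R$.

(G4) Let $p$ be odd, let $D=p^ku$ with $u\in\Z_p^\times$, and set $\gamma_p(D)=\gamma(\langle D\rangle)$. Then $\gamma_p(D)=0$ if $k$ is even. If $k$ is odd, then $\gamma_p(D)=1-p$ when $u$ is a square, and $\gamma_p(D)=5-p$ otherwise.

\medskip
We also need a result of Milnor (\cite{Mi}, \S2).

\begin{lemma}\label{milnor}
Let $K_0$ be a finite extension of $\Q_p$, and let $K/K_0$ be a quadratic field extension. For $c\in K_0^\times$, set $b_c(x,y)=\Tr_{K/\Q_p}(cx\overline y)$. The spaces $(K,b_c)$ and $(K,b_{c'})$ have the same determinant, and they are isomorphic if and only if $c/c'$ is a norm from $K$.
\end{lemma}

\section{The criterion}\label{criterion}

Let $F\in\Z[x]$ be a symmetric polynomial of degree $\geqslant 1$; thus $F(0)=\pm1$. The multiplicity of an irreducible factor $f$ is denoted by $n_f$. The letter $e$ stands for $1$ or $-1$, and we write
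$$F=(x-1)^{n_1}(x+1)^{n_{-1}}F_0,\qquad F_0(1)F_0(-1)\neq0.$$

\begin{defn}
An {\it index map} for $F$ assigns to each symmetric irreducible factor $\varphi$ of $F$ over $\R$ an integer $\sigma(\varphi)$ such that
$$|\sigma(\varphi)|\leqslant n_\varphi\deg\varphi,\qquad \sigma(\varphi)\equiv n_\varphi\deg\varphi\pmod{2\deg\varphi}.$$
For a symmetric irreducible factor $f$ of $F$ over $\Q$, set $\sigma(f)=\sum_{\varphi\mid f}\sigma(\varphi)$. Define $(r,s)$ by $r+s=\deg F$ and $r-s=\sum_\varphi\sigma(\varphi)$.
\end{defn}

An isometry with characteristic polynomial $F$ has an index map, which sends $\varphi$ to the index of the $\varphi$-primary subspace. The underlying space then has signature $(r,s)$. We call it an {\it isometry of type $(F,\sigma)$}.

Fix $\sigma$, and let $a\in\{1,2\}$. If $n_e>0$, set
$$D_e=(-1)^{(n_e-\sigma(x-e))/2}\,a\,|F_0(e)|.$$

\begin{defn}\label{graph}
Let $I$ be the set of symmetric irreducible factors of $F$ over $\Q$, leaving out $x-e$ when $n_e=1$. A {\it local vertex} is a pair $v=(p,h)$, where $p$ is a prime number and $h\in\F_p[x]$ is symmetric and irreducible. Set $v_0=(2,x+1)$.

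The vertices of the graph $\Gamma_a$ are the elements of $I$ and the local vertices. An edge joins $f\in I$ to $(p,h)$ in the following two cases.

\smallskip
$\bullet$ $\deg f\geqslant2$, and $f$ has a symmetric irreducible factor over $\Q_p$ whose reduction modulo $p$ is a power of $h$.

$\bullet$ $f=x-e$ reduces to $h$ modulo $p$, and either $n_e\geqslant3$, or $n_e=2$ and $-D_e$ is not a square in $\Q_p$.

\smallskip\noindent
There are no other edges. For a connected component $\mathcal C$ of $\Gamma_a$ that does not contain $v_0$, set
$$\omega(\mathcal C)=\sum_{f\in\mathcal C\cap I}\sigma(f)\ +\sum_{e\,:\,n_e=1}\ \sum_{p\,:\,(p,\,x-e)\in\mathcal C}\gamma_p(D_e)\ \in\Z/8\Z.$$
\end{defn}

Let $\mu$ be the multiplicity of $x+1$ in the reduction of $F$ modulo $2$. We have $\mu\equiv\deg F\pmod2$.

\begin{theo}\label{main}
There exists an odd unimodular lattice with an isometry of type $(F,\sigma)$ if and only if the following conditions hold for some $a\in\{1,2\}$.

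\smallskip
{\rm (i)} If $n_e=0$, then $a|F_0(e)|$ is a square.

{\rm (ii)} $\omega(\mathcal C)=0$ for every component $\mathcal C$ of $\Gamma_a$ that does not contain $v_0$.

{\rm (iii)} If $r\equiv s\pmod8$, then $\mu\geqslant2$. If moreover $\mu=2$, then $v_0$ is an isolated vertex, and $a=1$ in the case $n_1=n_{-1}=1$.

\smallskip\noindent
When these conditions hold, the isometry can be chosen semisimple.
\end{theo}

\begin{remark}\label{isolated}
Condition (ii) only has to be checked for the components that meet $I$. Indeed, any other component is an isolated local vertex, and the only case to consider is $(p,x-e)$ with $p$ odd and $n_e=1$. The factor of $F_0$ over $\Z_p$ that lifts the $(x-e)$-primary part modulo $p$ then has no symmetric irreducible factor, so it is of the form $gg^*$. Hence $\val_p F_0(e)$ is even, and $\gamma_p(D_e)=0$.

Two elements of $I$ have a common neighbour $(p,h)$ only if $p$ divides their resultant. The criterion is therefore a finite computation.
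\end{remark}

\begin{example}
Let $F=x^3-1$ and $\sigma(x-1)=1$. Condition (i) forces $a=1$, so $D_1=3$. The component of $x^2+x+1$ contains $(3,x-1)$ but not $v_0$, and has $\omega=\sigma(x^2+x+1)-2$. Thus $\sigma(x^2+x+1)=2$ occurs, as the cyclic permutation of $I_{3,0}$ shows, whereas $\sigma(x^2+x+1)=-2$ does not.
\end{example}

\section{Stable lattices over $\Z_p$}\label{local}

The next lemma is a form of the local criterion of \cite{BT}, expressed by means of $\gamma$.

\begin{lemma}\label{stable}
Let $v=(p,h)$ be a local vertex, and let $W$ be a quadratic space over $\Q_p$ such that $\val_p(\det W)$ is even. Let $t$ be an isometry of $W$ whose characteristic polynomial lies in $\Z_p[x]$ and reduces to a power of $h$.

{\rm (i)} If $v=v_0$, then $W$ contains a $t$-stable unimodular lattice.

{\rm (ii)} If $v\neq v_0$, then $\gamma(W)\in\{0,4\}$. The space $W$ contains a $t$-stable unimodular lattice if and only if $\gamma(W)=0$, and every such lattice is even.
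\end{lemma}

\noindent{\bf Proof.} Suppose first that $v\neq v_0$. Then every $t$-stable integral lattice is even. This is clear for odd $p$. For $p=2$ it follows from Lemma \ref{basic} (iii), because $\theta\in\Z_2[t]$. By (G1), the existence of a $t$-stable unimodular lattice thus implies $\gamma(W)=0$.

Now let $v$ be arbitrary. Choose a maximal $t$-stable integral lattice $M$, and set $A=M^\sharp/M$. If $p^jA=0$ with $j\geqslant2$, then $M+p^{j-1}M^\sharp$ is integral and $t$-stable, so $p^{j-1}A=0$. Hence $pA=0$, and $pb$ induces a non-degenerate form on the $\F_p$-vector space $A$. The dimension of $A$ is even, since $\val_p(\det W)$ is even.

By maximality, $A$ has no non-zero $t$-stable totally isotropic subspace. Each simple $\F_p[t]$-submodule of $A$ is therefore non-degenerate and splits off. So $A$ is semisimple, and $h(t)A=0$.

If $v=v_0$, then $t$ acts trivially, and $A$ is anisotropic. The map $x\mapsto 2b(x,x)$ from $A$ to $\F_2$ is additive and injective. As $\dim A$ is even, $A=0$. This proves (i).

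To prove (ii), it remains to show that $\gamma(W)=4$ when $v\neq v_0$ and $A\neq0$. We claim that $A$ can then be identified with a quadratic extension $k$ of a finite field $k_0$, in such a way that
\begin{equation}\label{normform}
b(x,x)/2\equiv p^{-1}\Tr_{k_0/\F_p}(cx\overline x)\pmod{\Z_p}
\end{equation}
for some $c\in k_0^\times$. If $\deg h=1$, then $p$ is odd and $t$ acts as a scalar. So $A$ is an anisotropic plane, and we take $k_0=\F_p$.

If $\deg h\geqslant2$, let $k=\F_p[x]/(h)$, with the non-trivial involution $x\mapsto x^{-1}$ and its fixed field $k_0$. The form on $A$ is the trace of a hermitian form over $k$. This hermitian form is anisotropic, hence of rank one, say $cx\overline y$. For odd $p$ this gives (\ref{normform}). For $p=2$, (\ref{normform}) follows from Lemma \ref{basic} (iii) and $\theta+\overline\theta=1$.

The norm $k^\times\to k_0^\times$ is surjective, with fibres of size $|k_0|+1$. The Gauss sum of $A$ is therefore $1-(|k_0|+1)=-|A|^{1/2}$, and $\gamma(W)=4$. \qed

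\section{The local-global argument}\label{global}

Let $V$ be a quadratic space over $\Q$ with an isometry $t$ of type $(F,\sigma)$. For a symmetric irreducible factor $f$ of $F$, let $V_f$ be the $f$-primary subspace.

For $v=(p,h)$, Hensel's lemma gives a monic factor $F_v\in\Z_p[x]$ of $F$ whose reduction is the $h$-primary part of $F$ modulo $p$. Let $V_v$ be the kernel of $F_v(t)$ in $V\otimes\Q_p$, and set $V_{f,v}=V_v\cap(V_f\otimes\Q_p)$. By Lemma \ref{basic} (i), we have the following orthogonal decompositions, up to hyperbolic summands:
\begin{equation}\label{dec}
V\otimes\Q_p=\bigoplus_hV_{(p,h)},\qquad V_v=\bigoplus_fV_{f,v},\qquad V_f\otimes\Q_p=\bigoplus_hV_{f,(p,h)}.
\end{equation}

The projections in the first decomposition belong to $\Z_p[t]$, so every $t$-stable $\Z_p$-lattice decomposes accordingly. The omitted summand of that decomposition is a sum of two $t$-stable totally isotropic subspaces, whose projections also belong to $\Z_p[t]$. It contains $t$-stable unimodular lattices, and all of them are even.

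Moreover, $V$ contains a $t$-stable lattice. This lattice is unimodular at almost all primes, and it can be modified at finitely many primes. We obtain the following.

\begin{lemma}\label{glue}
The space $V$ contains a $t$-stable unimodular lattice if and only if each $V_v$ does. It contains an odd one if and only if, in addition, the lattice in $V_{v_0}$ can be chosen odd.
\end{lemma}

Let us say that $V$ is {\it of class $a$} if condition (i) of Theorem \ref{main} holds for $a$, and $\det V_{x-e}=D_e$ whenever $n_e>0$.

\begin{lemma}\label{det}
All the determinants $\det V_v$ have even valuation if and only if $V$ is of class $a$ for some $a\in\{1,2\}$.
\end{lemma}

\noindent{\bf Proof.} Set $d_e=\det V_{x-e}$. The space $V_v$ is the orthogonal sum of $V_{x-1,v}$, $V_{x+1,v}$, and a space of determinant $P(1)P(-1)$, where $P$ is the $v$-primary factor of $F_0$. The number $P(e)$ is a unit unless $h=x-e$, and in that case it has the same valuation as $F_0(e)$.

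Hence the valuation of $\det V_v$ is even if $\deg h\geqslant2$. It has the parity of $\val_p(d_eF_0(e))$ if $p$ is odd and $h=x-e$, and that of $\val_2(d_1d_{-1}F_0(1)F_0(-1))$ if $v=v_0$. All these are even exactly when $d_e=\pm a|F_0(e)|$ for both values of $e$, with the same $a\in\{1,2\}$. The sign of $d_e$ is determined by $\sigma$. \qed

\begin{lemma}\label{sum}
Suppose that $V$ is of class $a$.

{\rm (i)} If $f\in I$ is not adjacent to $v$, then $V_{f,v}$ is hyperbolic.

{\rm (ii)} If $\mathcal C$ is a component of $\Gamma_a$ not containing $v_0$, then $\sum_{v\in\mathcal C}\gamma(V_v)=\omega(\mathcal C)$. In particular $\omega(\mathcal C)\in\{0,4\}$.
\end{lemma}

\noindent{\bf Proof.} (i) If $\deg f\geqslant2$, this follows from Lemma \ref{basic} (i). If $f$ is linear, then $V_{f,v}$ is zero or a plane of determinant $-1$.

(ii) Almost all the $\gamma(V_{f,v})$ vanish, since a $t$-stable lattice in $V_f$ is unimodular at almost all primes. Expand the sum by means of (\ref{dec}). By (i), an element $f\in I$ contributes only if $f\in\mathcal C$, and it then contributes $\sum_v\gamma(V_{f,v})$. This equals $\sigma(f)$ by (\ref{dec}) and (G3). A factor $x-e$ with $n_e=1$ contributes $\gamma_p(D_e)$ at each vertex $(p,x-e)\in\mathcal C$. The last assertion follows from Lemmas \ref{det} and \ref{stable}. \qed

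\begin{lemma}\label{twist}
Suppose that condition {\rm (i)} of Theorem \ref{main} holds for $a$. There is a space $V$ of class $a$, with a semisimple isometry of type $(F,\sigma)$, that has the following property.

Let $J$ be a finite set of edges of $\Gamma_a$ such that each $f\in I$ lies on an even number of edges of $J$, and let $j(v)$ be the number of edges of $J$ containing $v$. Then there is a space $V'$ of class $a$, with a semisimple isometry of type $(F,\sigma)$, such that $\gamma(V'_v)=\gamma(V_v)+4j(v)$ for all $v$.
\end{lemma}

\noindent{\bf Proof.} The non-symmetric factors of $F$ come in pairs $g,g^*$. We realize them on sums of copies of $\Q[x]/(g)$ and its dual, with the hyperbolic form. We then treat each symmetric factor $f$ separately. If $f\in I$, let $J_f$ be the set of the $v$ joined to $f$ by an edge of $J$.

Suppose that $f=x-e$. Let $V_f$ be a diagonal space of dimension $n_e$, index $\sigma(f)$ and determinant $D_e$, with $t=e$. If $n_e=1$, set $V_f'=V_f$. Otherwise, by Definition \ref{graph}, at each prime occurring in $J_f$ both Hasse invariants are possible for this dimension and determinant. Since $|J_f|$ is even, there is a space $V'_f$ over $\Q$ with the same dimension, determinant and signature, whose Hasse invariant differs from that of $V_f$ exactly at these primes (\cite{Se}, Chapter IV, Propositions 6 and 7).

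Suppose that $\deg f\geqslant2$. Let $E=\Q[x]/(f)$, with the involution $x\mapsto x^{-1}$ and its fixed field $E_0$. The places of $E_0$ that do not split in $E$ correspond to the symmetric irreducible factors of $f$ over $\R$ and over the fields $\Q_p$. Let $V_f$ be the orthogonal sum of $n_f$ copies of $E$, with the forms $\Tr_{E/\Q}(c_iy\overline z)$, $c_i\in E_0^\times$, and let $t$ be multiplication by $x$. The index at a real factor $\varphi$ is twice the sum of the signs of the $c_i$ at the corresponding place. By weak approximation, the $c_i$ can be chosen so that this index is $\sigma(\varphi)$ for every $\varphi$.

For each $v=(p,h)\in J_f$, choose a non-split place $w_v$ of $E_0$ above $p$ whose factor reduces to a power of $h$. These places are distinct and even in number. Hence there is $c\in E_0^\times$ that fails to be a local norm from $E$ exactly at the $w_v$ (\cite{OM}, 71:19). Define $V'_f$ by replacing $c_1$ with $cc_1$. The index map is unchanged.

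In both cases, (G2) and Lemma \ref{milnor} show that $\gamma(V_{f,v})$ changes by $4$ if $v\in J_f$, and is unchanged otherwise. \qed

\begin{prop}\label{unimodular}
Let $a\in\{1,2\}$. There exists a space of class $a$ with an isometry $t$ of type $(F,\sigma)$ and a $t$-stable unimodular lattice if and only if conditions {\rm (i)} and {\rm (ii)} of Theorem \ref{main} hold for $a$. The isometry can then be chosen semisimple.
\end{prop}

\noindent{\bf Proof.} If such a lattice exists, then $\gamma(V_v)=0$ for all $v\neq v_0$ by Lemmas \ref{glue} and \ref{stable}. Lemma \ref{sum} then gives (ii), and (i) holds by definition.

Conversely, assume (i) and (ii), and take $V$ as in Lemma \ref{twist}. By Lemmas \ref{det} and \ref{stable}, we have $\gamma(V_v)\in\{0,4\}$ for $v\neq v_0$. Let $T$ be the finite set of the $v\neq v_0$ with $\gamma(V_v)=4$. By (ii) and Lemma \ref{sum}, each component not containing $v_0$ has an even number of elements of $T$. After adding $v_0$ to $T$ if necessary, this holds for every component.

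Pair off the elements of $T$ within each component, join each pair by a path, and let $J$ be the set of edges used an odd number of times. The vertices that lie on an odd number of edges of $J$ are exactly those of $T$. Lemma \ref{twist} gives a space $V'$ of class $a$ with $\gamma(V'_v)=0$ for all $v\neq v_0$. By Lemmas \ref{det}, \ref{stable} and \ref{glue}, it contains a $t$-stable unimodular lattice. \qed

\section{Odd lattices at the prime $2$}\label{parity}

We first apply Kneser's neighbour construction.

\begin{lemma}\label{neighbour}
Let $M$ be an even unimodular $\Z_2$-lattice of rank $2k\geqslant4$, and let $t$ be an isometry of $M$ that is unipotent modulo $2$. Then $M\otimes\Q_2$ contains a $t$-stable odd unimodular lattice.
\end{lemma}

\noindent{\bf Proof.} The quadratic form $b(x,x)/2$ on $M/2M$ has $(2^k\mp1)(2^{k-1}\pm1)$ non-trivial zeros, which is an odd number. The order of $t$ on $M/2M$ is a power of $2$, so $t$ fixes one of them. We obtain $w\in M\setminus2M$ with $b(w,w)\in4\Z_2$ and $tw\equiv w\pmod{2M}$.

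The lattice $M_w=\{x\in M: b(x,w)\in2\Z_2\}$ is $t$-stable. Choose $y\in M\setminus M_w$. The lattices strictly between $M_w$ and $M_w^\sharp$ are $M$, $M_w+\Z_2\,w/2$ and $M_w+\Z_2(w/2+y)$, and all three are unimodular. The norms of $w/2$ and $w/2+y$ differ by the odd number $b(w,y)+b(y,y)$. Hence exactly one of the three lattices is odd, and it is $t$-stable. \qed

\medskip\noindent
{\bf Proof of Theorem \ref{main}.} By Lemmas \ref{glue} and \ref{det}, a space with a $t$-stable unimodular lattice is of class $a$ for some $a$. If $r\not\equiv s\pmod8$, every unimodular lattice of signature $(r,s)$ is odd, and the theorem follows from Proposition \ref{unimodular}.

Assume that $r\equiv s\pmod8$. Let $V$ be a space of class $a$ containing a $t$-stable unimodular lattice, and set $W=V_{v_0}$; its dimension $\mu$ is even. By Proposition \ref{unimodular} and Lemma \ref{glue}, it suffices to show that $W$ contains a $t$-stable odd unimodular lattice if and only if (iii) holds. For $\mu=0$ this is clear, and for $\mu\geqslant4$ it follows from Lemmas \ref{stable} and \ref{neighbour}.

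Let $\mu=2$. Since $\gamma(V_v)=0$ for $v\neq v_0$, (G3) gives $\gamma(W)=0$. The orthogonal complement of $W$ in $V\otimes\Q_2$ contains an even unimodular lattice, so its determinant is a unit congruent to $(-1)^{(r+s)/2-1}$ modulo $4$. As $\det V=(-1)^s=(-1)^{(r+s)/2}$, we find $\det W=-1$ or $3$. By (G2), $W$ is hyperbolic or isomorphic to $\langle2,6\rangle$.

\smallskip
{\it Suppose that $(n_1,n_{-1})\neq(1,1)$.} Then $F_{v_0}=x^2-\tau x+1$. Either $n_e=2$ for some $e$ and $\det W=D_e$, or $n_1=n_{-1}=0$ and $\det W=4-\tau^2$. In both cases, $W$ is hyperbolic if and only if $v_0$ is isolated.

The space $\langle2,6\rangle$ represents no unit, so it contains no odd integral lattice. If $W$ is hyperbolic, choose isotropic vectors $y,z$ with $b(y,z)=1$. Since $\det(t|_W)=1$, we have $ty=uy$ and $tz=u^{-1}z$ for some $u\in\Z_2^\times$. The orthogonal vectors $y\pm z/2$ have norms $\pm1$, and the lattice they span is $t$-stable because $(u\pm u^{-1})/2\in\Z_2$. This settles the first case.

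\smallskip
{\it Suppose that $n_1=n_{-1}=1$.} Then $v_0$ is isolated, the numbers $F_0(\pm1)$ are odd, and $W=\langle D_1,D_{-1}\rangle$, with $t$ acting by $1$ and $-1$. If $a=1$, the diagonal lattice is odd, unimodular and $t$-stable.

Let $a=2$, and let $M\subset W$ be a $t$-stable unimodular lattice. Let $y$ and $z$ generate its two eigenlattices; they span a sublattice of index at most $2$. Both $b(y,y)$ and $b(z,z)$ have odd valuation. Hence the index is $2$, the lattice $M$ is generated by $y$, $z$ and $(y+z)/2$, and $b(y,y)=2\alpha$, $b(z,z)=2\beta$ with units $\alpha,\beta$. Since $\alpha\beta\equiv-1\pmod4$, the norm $(\alpha+\beta)/2$ of $(y+z)/2$ is even. So $M$ is even, and the proof is complete. \qed

\section{Irreducible polynomials}\label{irreducible}

\noindent{\bf Proof of Theorem 1.} Condition (a) says that $F$ has an index map of signature $(r,s)$. Condition (b) says that condition (i) of Theorem \ref{main} holds for some $a$. Assume both.

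We have $I=\{F\}$. By Remark \ref{isolated}, condition (ii) holds if and only if $F$ is adjacent to $v_0$ or $r\equiv s\pmod8$. If $F$ is not adjacent to $v_0$, then $r\equiv s\pmod4$ by Lemmas \ref{twist} and \ref{sum}. Hence (ii) is equivalent to (c).

Every root of $F$ in $\Q_2$ is a root of $F_{v_0}$. If $\mu=2$, then $v_0$ is isolated exactly when $F_{v_0}$ splits over $\Q_2$. Hence (iii) is equivalent to (d). \qed

\begin{example}
The polynomial $F=x^4-x^3-2x^2-x+1$ has $F(1)=-2$ and $F(-1)=2$. It is the characteristic polynomial of an element of $\OO(3,1;\Z)$. The polynomial $F=x^6-x^4-x^3-x^2+1$ satisfies (a) and (b) for the signature $(5,1)$, but $F(1)$ is odd, so (c) fails. It does not occur in $\OO(5,1;\Z)$.
\end{example}

\section{Salem numbers}\label{salem}

Let $\lambda$ be a Salem number of degree $d$, with minimal polynomial $S$. We apply Theorem \ref{main} to $F=SC$, where $C$ is a product of cyclotomic polynomials, with $a=1$ and with the index map $\sigma(\varphi)=n_\varphi\deg\varphi$. The signature is $(\deg F-1,1)$, and $\sigma(S)=d-2$.

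The polynomial $C$ will always be divisible by $x-1$ and $x+1$, with $\mu\geqslant4$. Conditions (i) and (iii) then hold, and only (ii) has to be checked. If $\lambda$ occurs in $\OO(n,1;\Z)$, then it occurs in $\OO(n+1,1;\Z)$.

Whether $S$ is adjacent to a given local vertex does not depend on $C$. We call $\lambda$ {\it exceptional} if $d\equiv6\pmod8$ and $S$ is not adjacent to any vertex $(p,x\pm1)$.

\begin{prop}\label{nonexc}
If $\lambda$ is not exceptional, then $n(\lambda)\leqslant d+3$.
\end{prop}

\noindent{\bf Proof.} If $S$ is adjacent to some $(p,x-e)$, take $C=(x-e)^3(x+e)$. Then $I=\{S,x-e\}$ lies in the component of $v_0$, and (ii) holds by Remark \ref{isolated}.

Otherwise take $C=(x-1)^3(x+1)$. The factor $x-1$ is adjacent to $v_0$. The component of $S$ has $\omega=d-2$, which is divisible by $4$ by Lemmas \ref{twist} and \ref{sum}. Since $d\not\equiv6\pmod8$, it is divisible by $8$. \qed

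\medskip
An exceptional Salem polynomial has to be connected to $v_0$ through an auxiliary cyclotomic polynomial $\Phi_\ell$.

\begin{lemma}\label{link}
If $\lambda$ is exceptional, there are an odd prime number $\ell$ and a local vertex adjacent to both $S$ and $\Phi_\ell$.
\end{lemma}

\noindent{\bf Proof.} Let $e^{\pm i\vartheta_1},\dots,e^{\pm i\vartheta_k}$ be the conjugates of $\lambda$ on the unit circle, with $0<\vartheta_j<\pi$; here $k=d/2-1\geqslant2$. We recall why $\pi,\vartheta_1,\dots,\vartheta_k$ are linearly independent over $\Q$ (cf.\ \cite{Sa}). A relation gives $\prod_j e^{im_j\vartheta_j}=1$ with integers $m_j$. Apply a Galois automorphism sending $e^{i\vartheta_j}$ to $\lambda$. The other factors stay on the unit circle, so $m_j=0$.

By Vinogradov's theorem \cite{V}, the sequence $\ell\xi$, with $\ell$ prime, is equidistributed modulo $1$ for every irrational $\xi$. By Weyl's criterion, the points $(\ell\vartheta_j/4\pi)_j$ are then equidistributed in $(\R/\Z)^k$. Choose an odd prime $\ell$ such that $\sin(\ell\vartheta_j/2)$ is negative for $j=1$ and positive for $j\geqslant2$.

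Set $E=\Q(\lambda)$, $E_0=\Q(\lambda+\lambda^{-1})$, and
$$u=\lambda^{-(\ell-1)/2}\,\Phi_\ell(\lambda).$$
This is a non-zero algebraic integer of $E_0$. The real places of $E_0$ that do not split in $E$ correspond to the $\vartheta_j$, and the value of $u$ there is $\sin(\ell\vartheta_j/2)/\sin(\vartheta_j/2)$. So $u$ fails to be a local norm from $E$ at exactly one real place. By Hilbert reciprocity, it also fails to be a local norm at some finite place $w$, lying above a prime number $p$.

The place $w$ does not split in $E$. It corresponds to a symmetric irreducible factor of $S$ over $\Q_p$, whose reduction is a power of some $h$. Thus $S$ is adjacent to $(p,h)$, and $\deg h\geqslant2$ because $\lambda$ is exceptional. The involution of $E$ then acts non-trivially on the residue field at $w$. Hence $E/E_0$ is unramified at $w$, and all units at $w$ are norms.

It follows that $u$ is not a unit at $w$, that is, $h$ divides $\Phi_\ell$ modulo $p$. Since $\deg h\geqslant2$, we have $p\neq\ell$, so $\Phi_\ell$ is separable modulo $p$. The Hensel lift of $h$ is therefore a symmetric irreducible factor of $\Phi_\ell$ over $\Q_p$. \qed

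\medskip\noindent
{\bf Proof of Theorem 2.} By Proposition \ref{nonexc}, we may assume that $\lambda$ is exceptional. Take $\ell$ and $(p,h)$ as in Lemma \ref{link}, and $C=\Phi_\ell\cdot(x-1)^3(x+1)$. The polynomial $\Phi_\ell$ is irreducible over $\Q_\ell$ and reduces to $(x-1)^{\ell-1}$. Hence
$$S,\quad(p,h),\quad\Phi_\ell,\quad(\ell,x-1),\quad x-1,\quad v_0$$
is a path in $\Gamma_1$, and it contains all of $I$. Condition (ii) holds, and $n(\lambda)\leqslant d+\ell+2$. \qed

\medskip
An element of $\OO(n,1;\Z)$ with an eigenvalue $\lambda>1$ preserves each sheet of the hyperboloid and has translation length $\log\lambda$. This gives Corollary 1. We also obtain the analogous statement for even lattices.

\begin{coro}
Every Salem number is an eigenvalue of an isometry of the even unimodular lattice of signature $(n,1)$, for all sufficiently large $n\equiv1\pmod8$.
\end{coro}

\noindent{\bf Proof.} Let $n\equiv1\pmod8$ with $n>n(\lambda)$. There is an isometry $t$ of $I_{n,1}$ with eigenvalue $\lambda$ that fixes a vector $y$ of norm $1$. Let $L_0$ be the even sublattice of $I_{n,1}$, and let $\xi$ be a characteristic vector. The even unimodular lattices containing $L_0$ are $L_0+\Z\,\xi/2$ and $L_0+\Z(\xi/2+y)$. They are permuted by $t$, and exchanged by the reflection $\rho$ in $y$. So one of $t$ and $t\rho$ preserves them, and both have the eigenvalue $\lambda$. \qed

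\medskip
The last proof adapts the construction of unramified Salem polynomials in \cite{GM}, \S7.

\medskip\noindent
{\bf Proof of Proposition 1.} The first assertion follows from Proposition \ref{nonexc}. For the second, fix $B\geqslant1$. Let $P(y)$ be the product of the minimal polynomials of the numbers $2\cos(2\pi/m)$, where $m$ runs over a finite set of integers $\geqslant3$ containing all those with $\deg\Phi_m\leqslant B$. After adding at most three primes $\equiv3\pmod8$ to this set, we may assume that $k=\deg P$ is divisible by $4$. For a large integer $N$, set
$$R(y)=(y-N)(y^2-4)P(y)-1,\qquad S(x)=x^{k+3}R(x+x^{-1}).$$

One root of $R$ exceeds $N$. As $N\to\infty$, the other $k+2$ roots are real and tend to the simple roots of $(y^2-4)P(y)$. We have $R(\pm2)=-1$, while $R(2-\varepsilon)$ and $R(-2+\varepsilon)$ are positive for small fixed $\varepsilon>0$ and large $N$. Hence these $k+2$ roots lie in $(-2,2)$.

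If $R$ is reducible, then by Kronecker's theorem it vanishes at a number $2\cos(2\pi/m)$ of degree at most $k+2$. There are finitely many such numbers, and each is a root of $R$ for at most one $N$. So for large $N$, $S$ is the minimal polynomial of a Salem number $\lambda$ of degree $d=2k+6\equiv6\pmod8$. Moreover, $S(\zeta)=-\zeta^{k+3}$ for every root of unity $\zeta$ of degree at most $B$.

Suppose that $\lambda$ is an eigenvalue of $t\in\OO(n,1;\Z)$ with $n<d+B$. The characteristic polynomial of $t$ is $SC$, where $C$ is a product of cyclotomic polynomials and $\deg C\leqslant B$. The resultant of $S$ and $C$ is $\pm1$, so the kernel of $S(t)$ is an orthogonal summand of $I_{n,1}$. This summand is unimodular of signature $(d-1,1)$. It is even by Lemma \ref{basic} (iii), since $S(1)=-1$. This is impossible, because $d-2\equiv4\pmod8$. Hence $n(\lambda)\geqslant d+B$. \qed

\medskip
In these examples the degree grows with $B$, and the following question remains open.

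\begin{question}
Let $d\equiv6\pmod8$. Is $n(\lambda)$ bounded on the Salem numbers of degree $d$?
\end{question}

\end{document}
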